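\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\Quo}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[On the change of potential]{On the change of potential in the Khovanov-Rozansky cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, when one separable potential divides another, the difference of the two Khovanov-Rozansky concordance homomorphisms satisfies the Bennequin inequality. The resulting upper bounds of the self-linking number are additive concordance invariants which, unlike the slice-torus bounds, are not controlled by any function of the slice genus. For every $n\geq3$, we find a knot of slice genus one, with all slice-torus invariants in $[0,1]$, whose maximal self-linking number over its entire concordance class is $3-2n$. We also determine the concordance braid index of all multiples of a large class of closed braids.
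\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

A monic polynomial $f\in\C[x]$ of degree $N$, called the potential, determines a deformation of the $\mathfrak{sl}(N)$-cohomology of Khovanov and Rozansky \cite{KR}. (In the notation of \cite{Wu1}, $f=p'/(N+1)$.) Wu \cite{Wu1} proved that its quantum filtration is a link invariant. Building on the work of Gornik \cite{Gor}, he and Lobb \cite{Lob} used this filtration to bound the slice genus $g_4$. Lewark and Lobb \cite{LL} then attached a concordance homomorphism $\nu_{f,\alpha}$ to every separable potential $f$ and every root $\alpha$ of $f$. We normalize it so that $\nu_{f,\alpha}/(N-1)$ is a \emph{slice-torus invariant}, that is, a concordance homomorphism $y$ such that $|y|\leq g_4$, with $y=g_4$ on positive torus knots. When $N=1$, we put $\nu_{f,\alpha}=0$. The generalized Rasmussen invariant of \cite{Wu1} is $s_N=2\nu_{x^N-1,1}$, and $2\nu_{f,\alpha}$ is the Rasmussen invariant $s$ whenever $N=2$.

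One of the main uses of these invariants is to bound the self-linking number $sl$ of transversal knots in the standard contact $S^3$. Being concordance invariants, they really bound
\[
sl_c(K)=\max\{\,sl(K')~|~K'\text{ is a transversal knot smoothly concordant to }K\,\}.
\]
Rudolph \cite{Rud} proved that $sl_c\leq 2g_4-1$, and in fact $sl_c\leq 2y-1$ for every slice-torus invariant $y$. (See \cite{Liv,Pla1,Pla2,Shu,Wu2}, and \cite{AKT} for a comparison.) None of these bounds is ever smaller than $-2g_4-1$. The asymptotic Khovanov-Rozansky bound discussed in \cite{Wu1} can be much smaller, but it is not a concordance invariant. This leaves open whether a concordance class restricts the self-linking number in any way that is not explained by the genus of surfaces in $D^4$. The goal of this paper is to show that it does, by an unbounded amount, and that the restriction is measured by the way the quantum filtration changes with the rank.

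All knots below are oriented knots in $S^3$, and concordance is smooth unless stated otherwise. We write $-K$ for the concordance inverse of $K$, $jK$ for the connected sum of $j$ copies of $K$, and $b_c(K)$ for the least braid index of a knot concordant to $K$.

\begin{definition}\label{increment}
Let $f$ and $g$ be separable potentials such that $f$ is a proper divisor of $g$, and let $\alpha$ be a root of $f$. We call the concordance homomorphism
\[
t=\frac{\nu_{g,\alpha}-\nu_{f,\alpha}}{\deg g-\deg f}
\]
an \emph{increment}. For $D\geq1$, we denote by $t_D$ the increment given by
\[
f_D=x+x^2+\cdots+x^D,\qquad g_D=(x-1)f_D=x^{D+1}-x,\qquad \alpha=0.
\]
It takes integer values, and $t_1=s/2$.
\end{definition}

\begin{theorem}\label{main-inequality}
Let $t$ be an increment. If a knot $K$ is the closure of a braid with $n$ strands and writhe $w$, then
\[
w-n+1\leq 2t(K)\leq w+n-1.
\]
\end{theorem}

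The known Khovanov-Rozansky Bennequin inequalities for $\nu_{g,\alpha}$ are the case $\deg f=1$. For the invariants of \cite{Wu1}, the theorem says that $(N-M)(sl+1)\leq s_N-s_M$ whenever $M$ divides $N$. Since $g$ can be built from $x-\alpha$ one root at a time, each slice-torus invariant $\nu_{g,\alpha}/(N-1)$ is an average of increments. The point of Theorem \ref{main-inequality} is that every term of this average is a bound by itself.

\begin{corollary}\label{bounds}
For any knot $K$ and any increments $t$ and $t'$,
\[
sl_c(K)\leq 2t(K)-1,\qquad b_c(K)\geq 1+|t(K)-t'(K)|.
\]
Moreover, $tb+|r|\leq 2t(K)-1$ for every Legendrian knot concordant to $K$.
\end{corollary}

\begin{proof}
By \cite{Ben}, every transversal knot is transversally isotopic to a closed braid, for which $sl=w-n$. So the first two inequalities follow from Theorem \ref{main-inequality}. For the last one, use the transversal push-offs of the Legendrian knot and of its Legendrian mirror.
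\end{proof}

Our main application shows that these bounds are of a different nature from the slice-torus bounds.

\begin{theorem}\label{genus-one}
For every $n\geq3$, there is a knot $J_n$ with the following properties.
\begin{enumerate}
\item Changing one positive crossing of $J_n$ gives a slice knot, $g_4(J_n)=1$, and $s(J_n)=2$. In particular, every slice-torus invariant of $J_n$ lies in $[0,1]$.
\item $t_D(J_n)=2-n$ for some $D$.
\item For all $j\geq1$,
\[
sl_c(jJ_n)=-2j(n-2)-1,\qquad b_c(jJ_n)\geq j(n-1)+1.
\]
\end{enumerate}
\end{theorem}

Thus $sl_c$ has no lower bound in terms of the slice genus, and $\liminf_{j\to\infty}b_c(jK)/j$ has no upper bound in terms of the slice genus. Also, a concordance homomorphism can satisfy the Bennequin inequality, and agree with the slice genus on all quasipositive knots, without satisfying the slice genus inequality. The failure can be by an arbitrarily large factor.

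The knots $J_n$ are made from closed braids on which both inequalities of Theorem \ref{main-inequality} are attained. Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of the braid group, and $\Delta$ the positive half twist.

\begin{theorem}\label{twisted}
For every $n\geq3$, there is a positive integer $m_n$ with the following property. Let $\gamma$ be an $n$-strand braid that is a product, in any order, of positive generators and at most $\ell$ factors of the form $\sigma_i^{-q}$, $q\geq1$. Let $m\geq m_n+\ell/2$. If $\beta=\gamma\Delta^{2m}$ has writhe $w<0$ and closes to a knot $K$, then
\[
2t_1(K)=w-n+1,\qquad 2t_D(K)=w+n-1\quad\text{for all large }D.
\]
Consequently, for all $j\geq1$,
\[
b_c(jK)=j(n-1)+1,\qquad sl_c(\pm jK)=j(\pm w-n+1)-1.
\]
\end{theorem}

The condition on $m$ does not involve the exponents $q$. So, for given $n$ and $\ell\geq1$, the writhe can be made negative after $m$ is chosen.

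\begin{corollary}\label{top-slice}
For every $n\geq3$, there is a topologically slice knot $J_n'$, all of whose slice-torus invariants lie in $[0,1]$, such that $sl_c(jJ_n')\leq-2j(n-2)-1$ and $b_c(jJ_n')\geq j(n-1)+1$ for all $j\geq1$.
\end{corollary}

\begin{proof}
By \cite{BF}, $-J_n$ is topologically concordant to a strongly quasipositive knot $P$. Let $h$ be the genus of $P$, and $W$ the positive untwisted Whitehead double of the right-handed trefoil. The knot $W$ is topologically slice, and is strongly quasipositive of genus one \cite{Rud}. Slice-torus invariants equal the genus on strongly quasipositive knots \cite{Liv}. Hence $J_n'=J_n\#P\#(-hW)$ is topologically slice and has the same slice-torus invariants as $J_n$. It therefore has the same increments. Apply Corollary \ref{bounds} to $t_1$ and $t_D$.
\end{proof}

\begin{remark}\label{earlier}
Lewark \cite{Lew} discovered that the normalized invariants $s_N/(N-1)$ depend on $N$, and Lewark and Lobb \cite{LL} that they depend on the potential. Their basic example is the pretzel knot $P(2,-3,5)$. It is a closed $3$-braid, and it is the model for the braids in Theorem \ref{twisted}. Lower bounds of $b_c$ were obtained from the $\Upsilon$-invariant by Feller and Krcatovich \cite{FK}; see also Feller and Hubbard \cite{FH}. Those bounds use the position of the first singularity of $\Upsilon$, which is the same for $K$ and for $jK$. The map behind Theorem \ref{main-inequality} is suggested by the annular evaluation of Queffelec, Rose and Sartori \cite{QRS} and Gorsky and Wedrich \cite{GW}, in which the complex of a closed braid is a functor of the $\C[x]$-module $\C[x]/(f)$. Lemma \ref{weight-lemma} is an elementary relative of the work of Elias and Hogancamp \cite{EH} on the full twist. We do not use the results of \cite{EH,GW,QRS}.
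\end{remark}

\begin{remark}
We do not compute $m_n$ or the values of $D$ in Theorems \ref{genus-one} and \ref{twisted}, and $J_n$ is selected from a finite list by a minimality argument. Also, we do not claim that the increments improve on the asymptotic Khovanov-Rozansky bound for an individual knot. Their advantage is that they apply to a whole concordance class.
\end{remark}

In section \ref{closed-braids}, we describe the filtered complex of a closed braid as a quotient of a complex that does not depend on the potential. Theorem \ref{main-inequality} is deduced from this in section \ref{change}. In section \ref{twisted-braids}, we construct cocycles of small degree for braids with many full twists, and give an obstruction to cocycles of degree zero. Theorems \ref{genus-one} and \ref{twisted} are proved in section \ref{applications}.

\section{The Khovanov-Rozansky Cohomology of Closed Braids}\label{closed-braids}

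\subsection{The reduced complex}\label{reduced}
We use the conventions of \cite{Wu1}. Variables have degree $2$, filtrations are increasing, and $\{k\}$ raises degrees by $k$. A positive crossing contributes in cohomological degrees $-1,0$, and a negative crossing in degrees $0,1$. (The conventions of \cite{LL} are the mirror images of these.)

Let $f$ be a potential of degree $N\geq2$. For a knot diagram with a marked point, denote by $C_f$ the filtered complex formed by the cohomologies of its resolutions, with differential given by the maps $\chi_0$ and $\chi_1$. Let $x$ be the variable at the marked point. We need the following facts from \cite[Section 2.1]{LL}.
\begin{enumerate}
\item[(R1)] Each cochain group of $C_f$ is, as a filtered $\C[x]$-module, a finite direct sum of shifted copies of $\C[x]/(f)$.
\item[(R2)] If $f$ is separable and $f(\alpha)=0$, then the complex $\frac{f(x)}{x-\alpha}C_f\{1-N\}$ has $1$-dimensional cohomology, in cohomological degree $0$. If $2\nu_{f,\alpha}$ denotes its filtration level, then $\nu_{f,\alpha}/(N-1)$ is a slice-torus invariant.
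\end{enumerate}
By (R1), multiplication by $f(x)/(x-\alpha)$ identifies the filtered complex in (R2) with
\begin{equation}\label{reduced-quotient}
(C_f/(x-\alpha)C_f)\{N-1\}.
\end{equation}

\subsection{Soergel bimodules}\label{soergel}
Let $R=\C[x_1,\dots,x_n]$, and let $r_i\in S_n$ be the transposition $(i,i+1)$. Put $B_i=R\otimes_{R^{r_i}}R\{-1\}$. There are bimodule maps of degree $1$,
\[
\mu_i:B_i\rightarrow R,\quad a\otimes b\mapsto ab,\qquad\quad
\eta_i:R\rightarrow B_i,\quad 1\mapsto x_i\otimes1-1\otimes x_{i+1},
\]
and $\mu_i\eta_i=x_i-x_{i+1}$. We write tensor products of bimodules over $R$ by juxtaposition. A product $B_{i_1}\cdots B_{i_p}$ is called a Bott-Samelson bimodule. A Soergel bimodule is a direct summand of a finite direct sum of shifts of these. We denote by $\Hom(B,B')$ the graded module of all bimodule maps, and identify $\Hom(R,R)$ with $R$.

The Rouquier complex $T(\beta)$ of a braid word $\beta$ is the product of the complexes
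\[
T(\sigma_i)=[\,B_i\{1\}\xrightarrow{\mu_i}R\,],\qquad T(\sigma_i^{-1})=[\,R\xrightarrow{\eta_i}B_i\{-1\}\,],
\]
where $R$ is in cohomological degree $0$. Its homotopy type depends only on the braid \cite{Rou}. The oriented resolution gives a summand $R$ of $T(\beta)^0$. For $z\in\Hom(R,T(\beta)^0)$, we denote by $z_0\in R$ its component in this summand.

\subsection{A presentation of the filtered complex}

\begin{definition}
For a potential $f$, let $I_f=(f(x_1),\dots,f(x_n))\subset R$. For a Soergel bimodule $B$, define
\begin{eqnarray*}
\Rad_f(B)&=&\{\varphi\in\Hom(R,B)~|~\psi\varphi\in I_f\text{ for all }\psi\in\Hom(B,R)\},\\
V_f(B)&=&\Hom(R,B)/\Rad_f(B).
\end{eqnarray*}
Let $\fil^kV_f(B)$ be the image of the span of the maps of degree at most $k$.
\end{definition}

Clearly, $V_f$ is an additive functor, and $V_f(R)=R/I_f$. The use of Soergel bimodules in this setting is due to Khovanov \cite{Kho}, Rasmussen \cite{Ras} and Webster \cite{Web}; see also \cite{Bec}. We need the following form of it, in which the potential appears only through the ideal $I_f$.

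\begin{proposition}\label{presentation}
Let $\beta$ be an $n$-strand braid word of writhe $w$, and $f$ a potential of degree $N\geq2$. Then the complex $C_f$ of the closure of $\beta$ is isomorphic, as a complex of filtered $R$-modules, to
\[
V_f(T(\beta))\{(N-1)(w-n)\}.
\]
\end{proposition}

\begin{proof}
Choose $p$ with $p'=(N+1)f$. For a Soergel bimodule $B$, let $x_i$ and $x_i'$ denote the left and right actions of the variables. The symmetric polynomial $\sum p(x_i)$ acts in the same way on both sides of $B$. So the tensor product, over $\C[x_i,x_i']$, of $B$ with the Koszul matrix factorization whose rows are
\[
\left(\frac{p(x_i)-p(x_i')}{x_i-x_i'},\; x_i-x_i'\right),\qquad i=1,\dots,n,
\]
is a filtered $\zed_2$-complex. Let $H_f(B)$ be its cohomology, shifted by $\{n(N-1)\}$. Then $H_f$ is an additive $R$-linear functor, a bimodule map of degree $k$ raises the filtration by at most $k$, and $H_f(R)=R/I_f$.

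Let $\Gamma$ be a resolution of the closed braid, and $B_\Gamma$ the corresponding Bott-Samelson bimodule. In the Koszul matrix of $\Gamma$, consider all rows except those of the $n$ closing arcs. Their right entries form a homogeneous regular sequence, and the quotient ring is $B_\Gamma$. Excluding these rows by \cite[Proposition 2.16]{Wu1}, we get a filtered isomorphism from the cohomology of $\Gamma$ to $H_f(B_\Gamma)\{n(1-N)\}$. It is induced by projecting these rows to Koszul degree zero. The matrices $U_0$ and $V_0$ that define $\chi_0$ and $\chi_1$ in \cite[Subsection 2.5]{Wu1} are lower triangular, with upper left entries $x_k-x_j$ and $1$. So $\chi_0$ and $\chi_1$ become the maps induced by $\eta_i$ and $\mu_i$. Comparing the shifts at the crossings, we get $C_f\cong H_f(T(\beta))\{(N-1)(w-n)\}$.

It remains to identify $H_f$ with $V_f$. Define a natural map
\[
e_B:\Hom(R,B)\rightarrow H_f(B),\qquad e_B(\varphi)=H_f(\varphi)(1).
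\]
We claim that every Bott-Samelson bimodule $B$ has the following properties.
\begin{enumerate}
\item[(a)] For each $k$, $e_B$ maps the span of the maps of degree at most $k$ onto $\fil^kH_f(B)$.
\item[(b)] The maps $H_f(\psi)$, $\psi\in\Hom(B,R)$, have no common kernel.
\end{enumerate}
By (b), $\ker e_B=\Rad_f(B)$. So the claim gives a natural filtered isomorphism $V_f(B)\cong H_f(B)$.

We induct on the length of the word defining $B$. The claim is clear for $B=R$. It holds for a direct sum if and only if it holds for each summand. We have the standard isomorphisms $B_iB_{i'}\cong B_{i'}B_i$ for $|i-i'|>1$, and
\[
B_iB_i\cong B_i\{1\}\oplus B_i\{-1\},\qquad B_iB_{i'}B_i\oplus B_{i'}\cong B_{i'}B_iB_{i'}\oplus B_i\quad\text{for }|i-i'|=1.
\]
By these and the induction hypothesis, the claim holds for a word with two equal adjacent letters, and its validity is not affected by braid moves on the word. Braid moves turn a non-reduced word into one with two equal adjacent letters. They turn a reduced word into one in which the largest letter $i$ occurs only once.

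So assume that $B=B'B_iB''$, where only letters less than $i$ occur in $B'$ and $B''$. In the closed graph of $B$, the right exit of the wide edge of $B_i$ is joined directly to its right entrance. The first MOY decomposition \cite[Proposition 3.1]{Wu1} applies to this wide edge. It is given by two mutually inverse filtered maps, one of which factors through $\chi_0$, and the other through $\chi_1$. It follows that $\chi_0$ maps $\fil^{k-1}H_f(B'B'')$ onto $\fil^kH_f(B)$, and that $\chi_1:H_f(B)\rightarrow H_f(B'B'')$ is injective. Hence (a) and (b) for $B'B''$ imply (a) and (b) for $B$.
\end{proof}

\section{Change of Potential}\label{change}

In this section, $\beta$ is an $n$-strand braid word of writhe $w$ that closes to a knot $K$. We put the marked point at $x_1$. The degree of a non-homogeneous element is the largest degree of its non-zero homogeneous parts. Note that $\Hom(R,T(\beta))$ is supported in even degrees.

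\begin{definition}
Let $f$ be a separable potential of degree $N\geq1$ with a root $\alpha$. An element $z\in\Hom(R,T(\beta)^0)$ is called an \emph{$(f,\alpha)$-cocycle} if
\[
dz\in\Rad_f(T(\beta)^1)+(x_1-\alpha)\Hom(R,T(\beta)^1).
\]
It is called \emph{essential} if $z_0(\alpha,\dots,\alpha)\neq0$. Define
\[
c_{f,\alpha}(\beta)=\min\{\tfrac12\deg z~|~z\text{ is an essential }(f,\alpha)\text{-cocycle}\}.
\]
\end{definition}

Essential cocycles exist. Indeed, let $z=z_0=\prod_{i}f(x_i)/(x_i-\alpha)$ be Gornik's element. The components of $dz$ are of the form $\pm z_0\eta_i$. Since $\Hom(B_i,R)=R\mu_i$ and $(x_i-x_{i+1})z_0\in I_f$, they lie in $\Rad_f$. And $z_0(\alpha,\dots,\alpha)=f'(\alpha)^n\neq0$. An essential cocycle has $z_0\neq0$, so $c_{f,\alpha}(\beta)$ is a non-negative integer. It is $0$ if $N=1$. It is also $0$ if $\beta$ is a positive word, since then $T(\beta)^1=0$.

\begin{lemma}\label{nu-c}
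$2\nu_{f,\alpha}(K)=(N-1)(w-n+1)+2c_{f,\alpha}(\beta)$.
\end{lemma}

\begin{proof}
Both sides vanish if $N=1$. Let $N\geq2$. By Proposition \ref{presentation}, the complex \eqref{reduced-quotient} is
\[
\big(V_f(T(\beta))/(x_1-\alpha)V_f(T(\beta))\big)\{(N-1)(w-n+1)\}.
\]
Its cocycles of cohomological degree $0$ are the images of the $(f,\alpha)$-cocycles. The functional $z\mapsto z_0(\alpha,\dots,\alpha)$ is well defined on this complex. It vanishes on coboundaries, since the component $z_0$ of a coboundary lies in the ideal generated by the $x_i-x_{i+1}$. It does not vanish on Gornik's element. By (R2), the cohomology is $1$-dimensional. So a cocycle represents a non-zero class if and only if it is essential, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-inequality}]
Let $t$ be given by $f$, $g$ and $\alpha$. Since $f$ divides $g$, we have $I_g\subset I_f$, and hence $\Rad_g(B)\subset\Rad_f(B)$ for all $B$. So every essential $(g,\alpha)$-cocycle is an essential $(f,\alpha)$-cocycle, and
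\begin{equation}\label{monotone}
0\leq c_{f,\alpha}(\beta)\leq c_{g,\alpha}(\beta).
\end{equation}
By Lemma \ref{nu-c},
\begin{equation}\label{t-c}
2t(K)=w-n+1+2\,\frac{c_{g,\alpha}(\beta)-c_{f,\alpha}(\beta)}{\deg g-\deg f}.
\end{equation}
Thus $2t(K)\geq w-n+1$. The braid $\beta^{-1}$ has writhe $-w$ and closes to $-K$. Applying the same inequality to it, we get $-2t(K)\geq-w-n+1$.
\end{proof}

\section{Braids with Many Full Twists}\label{twisted-braids}

Fix $n\geq3$. Let $\bar R=\C[x_1-x_2,\dots,x_{n-1}-x_n]$. All the constructions of Subsection \ref{soergel} can be made over $\bar R$. The bimodules and maps over $R$ are obtained from those over $\bar R$ by adjoining the invariant variable $x_1+\cdots+x_n$. In particular, if $B$ comes from $\bar B$, then $\Hom(R,B)=R\otimes_{\bar R}\Hom(\bar R,\bar B)$. Since $R=\bar R[x_1]$, this gives a natural isomorphism
\begin{equation}\label{mod-x1}
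\Hom(R,B)/x_1\Hom(R,B)\cong\Hom(\bar R,\bar B).
\end{equation}

\subsection{Weights}\label{weights}
In this subsection we work over $\bar R$, and omit the bars on bimodules and complexes.

The indecomposable Soergel bimodules are, up to shift, the self-dual bimodules $B_u$, $u\in S_n$. We have $B_e=\bar R$ for the identity $e$. For the longest element $u_0$, $B_{u_0}$ is a shift of $\bar R\otimes_{\bar R^{S_n}}\bar R$. Call $i$ a descent of $u$ if $ur_i$ is shorter than $u$. We use the following standard facts, valid in characteristic $0$. (See \cite{EMTW,EW,Rou}.)
\begin{enumerate}
\item[(S1)] If $i$ is a descent of $u$, then $B_uB_i\cong B_u\{1\}\oplus B_u\{-1\}$, and $B_uT(\sigma_i^{\pm1})$ is homotopy equivalent to $B_u\{\pm2\}$ placed in cohomological degree $\mp1$.
\item[(S2)] If $i$ is not a descent of $u$, then $B_uB_i$ is a direct sum of unshifted bimodules $B_v$, where $i$ is a descent of each $v$.
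\item[(S3)] If $|i-i'|=1$, then $B_iT(\sigma_{i'}\sigma_i)\simeq T(\sigma_{i'}\sigma_i)B_{i'}$.
\item[(S4)] Every bounded complex of Soergel bimodules is the direct sum of a contractible complex and a minimal complex. The minimal complex is determined up to isomorphism by the homotopy type, and is additive under direct sums.
\end{enumerate}
From (S1), one gets by induction that, for $q\geq1$,
\begin{equation}\label{tail}
T(\sigma_i^{-q})\simeq[\,\bar R\rightarrow B_i\{-1\}\rightarrow B_i\{-3\}\rightarrow\cdots\rightarrow B_i\{1-2q\}\,].
\end{equation}

\begin{definition}
A summand $B_u\{k\}$ in cohomological degree $h$ has \emph{weight} $k+2h$. A bounded complex has \emph{weight $\leq a$} if it is homotopy equivalent to a bounded complex in which every indecomposable summand $B_u\{k\}$ has $u\neq e$, and has weight at most $a$ unless $u=u_0$.
\end{definition}

Note that all the bimodules $B_i$ in \eqref{tail} have weight $1$, whatever $q$ is.

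We will replace complexes term by term, in the following sense. Let $G$ and $T$ be bounded complexes. Suppose that, for each indecomposable summand $Z$ of the terms of $G$, placed in its cohomological degree, we are given a complex homotopy equivalent to $ZT$. Then $GT$ is homotopy equivalent to a complex whose summands are exactly those of the given complexes. This is because $GT$ is an iterated mapping cone of the complexes $ZT$.

\begin{lemma}\label{weight-lemma}
Suppose that $M$ has weight $\leq a$. Then
\begin{enumerate}
\item $MT(\sigma_i)$ has weight $\leq a$;
\item $MT(\sigma_i^{-q})$ has weight $\leq a+1$ for all $q\geq1$;
\item $MT(\Delta)$ has weight $\leq a-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1), multiplying $B_{u_0}$ by a Rouquier complex produces only shifts of $B_{u_0}$. So, replacing term by term, we can assume that $M=B_u$ is in cohomological degree $0$, $u\neq e,u_0$, and $a=0$.

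If $i$ is a descent of $u$, then, by (S1), $B_uT(\sigma_i)$ and $B_uT(\sigma_i^{-q})$ are each equivalent to one shift of $B_u$, of weight $0$. Otherwise, by (S2), $B_uT(\sigma_i)$ consists of $B_u$ and summands of weight $-1$. And, by \eqref{tail}, $B_uT(\sigma_i^{-q})$ is equivalent to a complex consisting of $B_u$ and summands of weight $1$. No summand $B_e$ appears. This proves (1) and (2).

Since $u\neq e,u_0$, there are $i$ and $i'$ with $|i-i'|=1$ such that $i$ is a descent of $u$ and $i'$ is not. We can write $\Delta=\sigma_{i'}\sigma_i\pi$ with $\pi$ a positive braid. By (1), it suffices to show that $X=B_uT(\sigma_{i'}\sigma_i)$ has weight $\leq-1$. Apply the computation in the previous paragraph twice. It shows that $X$ is equivalent to a complex in which one summand is a shift of $B_u$ of weight $0$, and all the other summands have weight at most $-1$. So it suffices to show that no shift of $B_u$ occurs in the minimal complex of $X$.

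By (S1) and (S3),
\[
X\{1\}\oplus X\{-1\}\cong B_uB_iT(\sigma_{i'}\sigma_i)\simeq B_uT(\sigma_{i'}\sigma_i)B_{i'}.
\]
By (S1) and (S2), every summand of the last complex is a shift of some $B_v$ with $i'$ a descent of $v$. By (S4), the same is true for the minimal complex of $X$. But $i'$ is not a descent of $u$. This proves (3).
\end{proof}

Let $\Quo$ be the additive category obtained from the category of Soergel bimodules by setting to zero all maps that factor through a direct sum of shifts of $B_{u_0}$. Let
\[
\Lambda=\bigotimes_{i=1}^{n-1}[\,\bar R\{2\}\xrightarrow{x_i-x_{i+1}}\bar R\,]
\]
be the Koszul complex. Its term in cohomological degree $-l$ is a direct sum of copies of $\bar R\{2l\}$. Chain maps and homotopies below preserve the internal degree.

\begin{lemma}\label{koszul}
There is a positive integer $a_n$ such that, if $M$ has weight $\leq-a_n$, then every chain map $\Lambda\rightarrow M[1]$ over $\Quo$ is null-homotopic over $\Quo$.
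\end{lemma}

\begin{proof}
For each $u$, $E_u=\Hom_\Quo(\bar R,B_u)$ is a finitely generated graded $\bar R$-module, and $\Hom_\Quo(\Lambda,B_u)$ is its Koszul cochain complex. The elements $x_i-x_{i+1}$ generate the maximal graded ideal of $\bar R$. So the cohomology of this complex is finite dimensional. There are finitely many $u$. Hence we can choose $a_n$ so that, for all $u$, every Koszul cocycle whose entries are elements of $E_u$ of a fixed degree $\geq a_n+2$ is a coboundary.

By the long exact sequence of a mapping cone, it suffices to treat a single summand $M=B_u\{k\}$ in cohomological degree $h$. If $u=u_0$, then $M$ is zero in $\Quo$. Otherwise, $k+2h\leq-a_n$. A chain map $\Lambda\rightarrow M[1]$ is then a Koszul cocycle in position $l=1-h$. Its entries are degree-preserving maps $\bar R\{2l\}\rightarrow B_u\{k\}$, that is, elements of $E_u$ of degree
\[
2l-k=2-(k+2h)\geq a_n+2.
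\]
So it is a coboundary.
\end{proof}

We define $m_n=\lceil a_n/2\rceil$. Call a braid \emph{highly twisted} if it is of the form $\gamma\Delta^{2m}$ with $\gamma$, $\ell$ and $m\geq m_n+\ell/2$ as in Theorem \ref{twisted}. No condition is put on its writhe.

\begin{proposition}\label{almost-cocycle}
If $\beta$ is highly twisted, then there is a homogeneous element $z\in\Hom(\bar R,T(\beta)^0)$ of degree $0$ such that $z_0=1$ and $dz$ factors through a direct sum of shifts of $B_{u_0}$.
\end{proposition}

\begin{proof}
Multiply the factors of $\gamma$ one at a time, replacing term by term with the help of \eqref{tail} and Lemma \ref{weight-lemma}. We get a complex $G\simeq T(\gamma)$ with one unshifted summand $\bar R$ in cohomological degree $0$, in which every other summand $B_u\{k\}$ has $u\neq e$, and has weight at most $\ell$ unless $u=u_0$. Let $G_+$ be the subcomplex of $G$ formed by the terms of non-negative cohomological degree. The projection $G_+\rightarrow\bar R$ is a chain map, and its kernel $M$ has weight $\leq\ell$.

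Let $T$ be the Rouquier complex of the positive word $(\sigma_1\cdots\sigma_{n-1})^{nm}=\Delta^{2m}$. We have a termwise split exact sequence
\[
0\rightarrow MT\rightarrow G_+T\rightarrow T\rightarrow0.
\]
By Lemma \ref{weight-lemma}, $MT$ has weight $\leq\ell-2m\leq-a_n$.

There are chain maps
\[
\bar R\rightarrow T(\sigma_i),\qquad [\,\bar R\{2\}\xrightarrow{x_i-x_{i+1}}\bar R\,]\rightarrow T(\sigma_i).
\]
The first is the inclusion, and the second has components $\eta_i$ and $\id$. Use the second for the last $n-1$ letters of the word, and the first for all the other letters. The tensor product of these maps is a chain map $\kappa:\Lambda\rightarrow T$. By Lemma \ref{koszul}, its composition with the connecting map $T\rightarrow MT[1]$ is null-homotopic over $\Quo$. So, over $\Quo$ and up to homotopy, $\kappa$ lifts to a chain map $\Lambda\rightarrow G_+T$. Let $z$ be a bimodule map of degree $0$ representing the composition
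\[
\bar R=\Lambda^0\rightarrow\Lambda\rightarrow G_+T\rightarrow GT\xrightarrow{\simeq}T(\beta).
\]
Then $dz$ is zero in $\Quo$.

It remains to check that the constant $z_0$ is not zero. Let $\varepsilon(B)$ be the quotient of $\Hom(\bar R,B)$ by the maps $\varphi$ such that $\psi\varphi$ has zero constant term for all $\psi\in\Hom(B,\bar R)$. This is an additive functor, with $\varepsilon(\bar R)=\C$ and $\varepsilon(B_u)=0$ for $u\neq e$. In particular, it is defined on $\Quo$. It sends each of $T$, $G_+T$, $GT$ and $T(\beta)$ to $\C$ in cohomological degree $0$, and it sends the above maps between these four complexes to isomorphisms. It sends $\kappa|_{\Lambda^0}$ to the identity. So $z_0=\varepsilon(z)\neq0$, and we rescale $z$.
\end{proof}

\subsection{Cocycles of small degree}
We now return to the ring $R$.

\begin{proposition}\label{upper}
Let $\beta$ be a highly twisted braid that closes to a knot. Let $f$ be a separable potential of degree $N$ with a root $\alpha$. If $1\leq k\leq n-1$ and $f^{(k)}(\alpha)\neq0$, then
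\[
c_{f,\alpha}(\beta)\leq N-k.
\]
\end{proposition}

\begin{proof}
First, every composition $R\rightarrow B_{u_0}\rightarrow R$ is a multiple of $\Pi=\prod_{i<j}(x_i-x_j)$. To see this, for $v\in S_n$, define $\pi_v:R\otimes_{R^{S_n}}R\rightarrow R$ by $\pi_v(a\otimes a')=a\,v(a')$. Let $b$ be the image of $1$ under a bimodule map from $R$. Then $ab=ba$ for all $a\in R$, which implies $\pi_v(b)=0$ for $v\neq e$. If $v$ is the transposition $(i,j)$, then $\pi_v\equiv\pi_e$ modulo $x_i-x_j$. So $\Pi$ divides $\pi_e(b)$. Finally, every bimodule map to $R$ is a multiple of $\pi_e$, since $1\otimes1$ generates the bimodule.

Let $z$ be the element of Proposition \ref{almost-cocycle}, extended to $R$. By the above, $\psi\circ dz\in(\Pi)$ for every $\psi\in\Hom(T(\beta)^1,R)$. Consider the divided difference
\[
F=\sum_{i=1}^{k+1}\frac{f(x_i)}{\prod_{j\leq k+1,\,j\neq i}(x_i-x_j)}.
\]
It is a polynomial of ordinary degree $N-k$, and $F(\alpha,\dots,\alpha)=f^{(k)}(\alpha)/k!\neq0$. Clearly, $F\Pi\in I_f$. So $d(Fz)=F\,dz\in\Rad_f(T(\beta)^1)$. Thus $Fz$ is an essential $(f,\alpha)$-cocycle of degree $2(N-k)$.
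\end{proof}

\subsection{An obstruction from the writhe}

\begin{proposition}\label{writhe}
Let $\beta$ be an $n$-strand braid word of writhe $w$, and $\bar T$ its Rouquier complex over $\bar R$. If there is a chain map $z:\bar R\rightarrow\bar T$ with $z_0=1$, then $w\geq0$.
\end{proposition}

\begin{proof}
Let $Q=\sum_{i<j}(x_i-x_j)^2$ and $A=\bar R/(Q)$. Denote by $\C$ the residue field at the origin. Since $A$ is singular at the origin, $\C$ has infinite projective dimension over $A$. Since $Q$ is $S_n$-invariant, $X=\bar T\otimes_{\bar R}\C$ is a complex of finite dimensional graded $A$-modules.

The map $\mu_i$ is surjective, and $\eta_i$ is injective. The kernel of $\mu_i$ and the cokernel of $\eta_i$ are free of rank one on each side. All terms of a Rouquier complex are free on each side. It follows that the cohomology of $X$ is $1$-dimensional and lies in cohomological degree $-w$. So $X\cong\C[w]$ in the derived category of $A$.

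Next, we show that $B\otimes_{\bar R}\C$ has finite projective dimension over $A$ for every Bott-Samelson bimodule $B=B_iB'$ of positive length. Up to shift,
\[
B\otimes_{\bar R}\C=\bar R\otimes_{\bar R^{r_i}}(B'\otimes_{\bar R}\C).
\]
A composition series of $B'\otimes_{\bar R}\C$ gives a finite filtration of this module with quotients $\bar R\otimes_{\bar R^{r_i}}\C$. Let $a=x_i-x_{i+1}$, and let $y_1,\dots,y_{n-2}$ be a basis of the $r_i$-invariant linear forms in $\bar R$. Then $\bar R^{r_i}=\C[a^2,y_1,\dots,y_{n-2}]$, and $Q$ is the sum of a non-zero multiple of $a^2$ and a quadratic form in the $y$'s. Hence
\[
\bar R\otimes_{\bar R^{r_i}}\C=A/(y_1,\dots,y_{n-2}).
\]
This is the quotient of $A$ by a regular sequence, so it has finite projective dimension.

Now consider the map $\C\rightarrow X$ induced by $z$. Since $z_0=1$, in its mapping cone we can cancel $\C$ against the summand of $X$ from the oriented resolution. All the remaining terms have finite projective dimension. So the cone is a perfect complex of $A$-modules. If $w<0$, then there is no non-zero map $\C\rightarrow\C[w]$ in the derived category. The cone is then isomorphic to $\C[1]\oplus\C[w]$, which is not perfect. This is a contradiction.
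\end{proof}

\begin{proposition}\label{lower}
Let $\beta$ be an $n$-strand braid word of writhe $w$ that closes to a knot.
\begin{enumerate}
\item For every $D\geq1$, $c_{g_D,0}(\beta)$ is a multiple of $D$.
\item If $w<0$, then $c_{g_D,0}(\beta)>0$ for all large $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=g_D=x^{D+1}-x$ and $T=T(\beta)$. The ideal $I_g$ is homogeneous for the degree modulo $2D$. So are $\Rad_g(T^1)$ and $x_1\Hom(R,T^1)$. Therefore, if $z$ is an essential $(g,0)$-cocycle, then so is the sum of its homogeneous parts of degrees divisible by $2D$. This proves (1).

Choose $\rho\geq0$ such that $\Hom(R,T^0)$ vanishes in degrees less than $-2\rho$, and $\Hom(T^1,R)$ is generated over $R$ by homogeneous maps $\psi_1,\dots,\psi_p$ of degree at most $2\rho$. This number depends only on $\beta$. Let $D>\rho$, and assume that $c_{g,0}(\beta)=0$. By the first paragraph, there is a $(g,0)$-cocycle $z$ that is homogeneous of degree $0$ and has $z_0=1$.

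The image of $dz$ in $V=V_g(T^1)$ lies in $x_1V\cap\fil^0V$. Since $g(0)=0$, the ideal generated by $x$ in $\C[x]/(g)$ is spanned by $x,\dots,x^D$. So, by (R1) and Proposition \ref{presentation}, $x_1V\cap\fil^0V=x_1\fil^{-2}V$. Hence there is an element $y\in\Hom(R,T^1)$ of degree at most $-2$ such that
\[
\varphi=dz-x_1y\in\Rad_g(T^1).
\]
Each $\psi_j\varphi$ is an element of $I_g$ of ordinary degree at most $\rho<D$. The monomials of ordinary degree at most $D$ are linearly independent modulo $I_g$. So $\psi\varphi=0$ for all $\psi\in\Hom(T^1,R)$. This implies $\varphi=0$. Indeed, a Soergel bimodule is torsion-free, and becomes a semisimple bimodule over the field of fractions of $R$. There a non-zero map from $R$ has a left inverse, and we can clear its denominators.

Thus $dz\in x_1\Hom(R,T^1)$. By \eqref{mod-x1}, $z$ gives a chain map $\bar R\rightarrow\bar T$ with $z_0=1$. By Proposition \ref{writhe}, $w\geq0$. This proves (2).
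\end{proof}

\section{Self-linking Numbers and Braid Indices in a Concordance Class}\label{applications}

The potentials $f_D$ and $g_D$ differ by one root. But all the derivatives of $f_D$ of orders $1,\dots,D$ are non-zero at $0$, while those of $g_D$ of orders $2,\dots,D$ vanish there. For highly twisted braids, this forces $t_D$ to one of the two ends of the interval in Theorem \ref{main-inequality}.

\begin{lemma}\label{dichotomy}
Let $\beta$ be a highly twisted $n$-strand braid of writhe $w$ that closes to a knot $K$. Then $2t_1(K)=s(K)=w-n+1$. For $D\geq n-1$,
\[
2t_D(K)=\left\{
\begin{array}{ll}
w-n+1&\text{if }c_{g_D,0}(\beta)=0,\\
w+n-1&\text{if }c_{g_D,0}(\beta)>0.
\end{array}
\right.
\]
\end{lemma}

\begin{proof}
Since $n\geq3$, we can apply Proposition \ref{upper} to $f=x^2-x$ with $k=2$. It gives $c_{x^2-x,0}(\beta)=0$, and the first statement follows from Lemma \ref{nu-c}.

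If $c_{g_D,0}(\beta)=0$, then $c_{f_D,0}(\beta)=0$ by \eqref{monotone}, and $2t_D(K)=w-n+1$ by \eqref{t-c}.

If $c_{g_D,0}(\beta)>0$, then $c_{g_D,0}(\beta)\geq D$ by Proposition \ref{lower}. The potential $f_D$ has degree $D$, and $f_D^{(n-1)}(0)=(n-1)!$. So $c_{f_D,0}(\beta)\leq D-n+1$ by Proposition \ref{upper}. Then \eqref{t-c} gives
\[
2t_D(K)\geq w-n+1+2(n-1)=w+n-1.
\]
By Theorem \ref{main-inequality}, this is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
The values of $t_1(K)$ and $t_D(K)$ are given by Lemma \ref{dichotomy} and Proposition \ref{lower}(2). By Corollary \ref{bounds},
\begin{eqnarray*}
b_c(jK)&\geq&1+j(t_D(K)-t_1(K))=j(n-1)+1,\\
sl_c(jK)&\leq&2jt_1(K)-1=j(w-n+1)-1,\\
sl_c(-jK)&\leq&-2jt_D(K)-1=j(-w-n+1)-1.
\end{eqnarray*}
The knot $\pm jK$ is the closure of a braid with $j(n-1)+1$ strands and writhe $\pm jw$. So all three bounds are attained.
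\end{proof}

\begin{proof}[Proof of Theorem \ref{genus-one}]
Let $m=m_n+1$. For $q\geq0$, put
\[
\beta_q=\sigma_1^{-2q}\,\sigma_1\sigma_2\cdots\sigma_{n-1}\,\Delta^{2m}.
\]
Each $\beta_q$ is highly twisted, closes to a knot $K_q$, and has writhe $w_q=w_0-2q$. Choose $q_1$ with $w_{q_1}<0$. By Proposition \ref{lower}, we can fix $D\geq n-1$ such that $c_{g_D,0}(\beta_{q_1})>0$. Since $\beta_0$ is positive, $c_{g_D,0}(\beta_0)=0$. Let $q$ be the least index with $c_{g_D,0}(\beta_q)>0$. Then $1\leq q\leq q_1$, and we define
\[
J_n=K_{q-1}\#(-K_q).
\]
By Lemma \ref{dichotomy},
\begin{eqnarray*}
2t_1(J_n)=s(J_n)&=&(w_q+2-n+1)-(w_q-n+1)=2,\\
2t_D(J_n)&=&(w_q+2-n+1)-(w_q+n-1)=4-2n.
\end{eqnarray*}
This proves (2).

We have $\beta_{q-1}=\sigma_1(\sigma_1\beta_q)$ and $\beta_q=\sigma_1^{-1}(\sigma_1\beta_q)$. So changing one positive crossing turns $J_n$ into the slice knot $K_q\#(-K_q)$. Hence $g_4(J_n)\leq1$, and equality holds since $s(J_n)=2$. When a positive crossing is changed to a negative one, a slice-torus invariant decreases by an amount in $[0,1]$ \cite{Liv,Lew}. This proves (1).

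By Corollary \ref{bounds},
\begin{eqnarray*}
sl_c(jJ_n)&\leq&2jt_D(J_n)-1=-2j(n-2)-1,\\
b_c(jJ_n)&\geq&1+j(t_1(J_n)-t_D(J_n))=j(n-1)+1.
\end{eqnarray*}
Finally, $J_n$ is the closure of a braid with $2n-1$ strands and writhe $w_{q-1}-w_q=2$. So $jJ_n$ is the closure of a braid with $j(2n-2)+1$ strands and writhe $2j$. The self-linking number of this closed braid is $-2j(n-2)-1$. This proves (3).
\end{proof}

\end{document}
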